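\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\sM}{\sqrt M}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Null}{\operatorname{Null}}

\title{A short proof of the planar Couette limit\\ for a rarefied gas between rotating cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the stationary Boltzmann equation for hard spheres between two rotating coaxial cylinders whose curvature vanishes with the Knudsen number $\e$. For wall speeds of order $\e^{2/3}$, Arkeryd, Esposito, Marra and Nouri constructed a non-negative isolated $L_2$-solution within $O(\e^{4/3})$ of the planar Couette Maxwellian. We prove their theorem with one Chapman--Enskog term, no boundary layer, and only the ordinary spectral inequality. The main tool is a norm which gives extra weight to the part of the solution that is odd in the normal velocity.
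\end{abstract}

\section{Introduction}

A gas with small Knudsen number $\e$ is most easily compared with a viscous fluid when its Mach number $\delta$ is also of order $\e$. For $\delta\gg\e$ the Reynolds number is large, and the quadratic collision term is no longer a small perturbation in the usual norms. This is the regime of the ghost effect of Sone and Doi \cite{SD}, in which a vanishing curvature of the walls leaves a trace in the limiting equations. The laminar stationary solution was constructed by Arkeryd, Esposito, Marra and Nouri \cite{AEMN}. Our purpose is to give a short proof of their main theorem, as stated in the revised version of that paper.

The unknown is the distribution $F(y,v)$, where $y\in[-\pi,\pi]$ is the radial variable and $v=(v_x,v_y,v_z)\in\R^3$. The curvature is measured by a parameter $\kappa>0$, and we set
\[
k(y)=\frac{2\pi\kappa}{2\pi+\kappa(y+\pi)},\qquad
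N=v_x(v_x\partial_{v_y}-v_y\partial_{v_x}),\qquad
T=v_y\partial_y+k(y)N .
\]
The equation is
\begin{equation}\label{BE}
\e\,TF=Q(F,F).
\end{equation}
Here $Q=Q^+-Q^-$ is the symmetrized hard sphere collision operator,
\[
Q^+(F,G)=\frac12\iint b\,(F'G'_*+F'_*G')\,dn\,dv_*,\qquad
Q^-(F,G)=\frac12\iint b\,(FG_*+F_*G)\,dn\,dv_*,
\]
with $n\in S^2$, $b=\frac12|(v-v_*)\cdot n|$, $v'=v-((v-v_*)\cdot n)n$ and $v'_*=v+v_*-v'$.

Let $M_u(v)=(2\pi)^{-3/2}\exp(-\frac12|v-(u,0,0)|^2)$ and $M=M_0$. The walls have unit temperature, move with speeds $\delta U_\pm$, and reflect diffusely:
\begin{equation}\label{BC}
F(\pm\pi,v)=\sqrt{2\pi}\,M_{\delta U_\pm}(v)\int_{\pm \xi_y>0}|\xi_y|F(\pm\pi,\xi)\,d\xi,\qquad \pm v_y<0 .
\end{equation}
These conditions leave the amount of gas free. We fix it by requiring mean density one for the measure that $T$ preserves:
\begin{equation}\label{mass}
\iint F\,w\,dv\,dy=\int w\,dy,\qquad w(y)=\exp\int_{-\pi}^yk .
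\end{equation}
By an \emph{$L_2$-solution} we mean a function with $\iint(1+|v|)F^2M^{-1}dv\,dy<\infty$ which is absolutely continuous along almost every characteristic of $T$, solves \eqref{BE} there, and satisfies \eqref{BC} with absolutely convergent integrals. The norms of \cite{AEMN} are
\[
\|G\|_{q,2}=\Big(\int M(v)\,\|G(\cdot,v)\|_{L_q(-\pi,\pi)}^2\,dv\Big)^{1/2}.
\]
We denote by $U$ the planar Couette profile, that is, the affine function with $U(\pm\pi)=U_\pm$. Its cylindrical counterpart $V=U+O(\kappa)$ is given explicitly in \eqref{V}.

The proof in \cite{AEMN} belongs to the line of work of Esposito, Lebowitz and Marra on the slab \cite{ELM1,ELM2} and of Arkeryd and Nouri on rotating cylinders \cite{AN1,AN2}. It uses a bulk and boundary layer expansion of order five, a Milne problem with centrifugal force, a spectral inequality for a perturbed collision operator, and a Fourier analysis of the hydrodynamic part. Among later results, flat Couette flow is treated at fixed Knudsen number in \cite{DLY,CZ} and for $\delta=O(\e)$ in \cite{DLSY}. The ghost effect due to wall temperature is treated in \cite{EGMW}. These results do not cover the present problem.

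We replace the four tools just listed by a parity argument. Inverting the linearized problem costs a factor $\e^{-1}$ in general. In one space dimension, however, only the part of the source that is odd in $v_y$ suffers this loss. The even part loses at most $\e^{-1/2}$, even in the supremum norm. Moreover, the mass flux vanishes, so the odd part of the solution has no hydrodynamic component and gains a factor $\e^{1/2}$ in $L_2$. The odd part of the quadratic term always contains one odd factor. Hence the net loss is $\e^{-1/2}$, and a contraction based on the global Maxwellian works for all $\delta\ll\e^{1/2}$. A first order approximation is then accurate enough, and its mismatch at the walls can be left to the remainder.

Several ingredients are borrowed. The weight $w$, the evenness of the hydrodynamic part, and the idea of altering the boundary condition in a way that mass conservation undoes all occur in \cite{AEMN}. The moments used for the hydrodynamic part are classical in one-dimensional problems \cite{BCN,AEMN}. Combining $L_2$ and $L_\infty$ estimates is the method of \cite{Guo,EGKM}, and a boundary mismatch is also left to the remainder in \cite{EGKM}. Compactness of an iterated transport operator goes back at least to \cite{Vi}. Our positivity proof starts from an inequality for the gain term that is used in time-dependent problems, see for instance \cite{TP}. It needs neither a modified equation, as in \cite{AN2}, nor dynamical stability, as in \cite{EGKM}. The only results of kinetic theory that we quote are the textbook properties L1)--L3) below.

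Section 2 gives the approximate solution and Section 3 solves the linear problem. In Section 4 we construct the remainder and complete the proof of the following theorem.

\begin{theorem}\label{main}
Fix $U_\pm\in\R$, $C>0$ and $0<\gamma\le1$, and let $\delta=\gamma\e^{2/3}$, $\kappa=\e^2/(\delta^2C^2)$. For $\e$ small enough, the problem \eqref{BE}--\eqref{mass} has a non-negative $L_2$-solution $F$. It is isolated: any other $L_2$-solution $\tilde F$ of \eqref{BE}--\eqref{mass} satisfies $\|M^{-1}(\tilde F-F)\|_{\infty,2}>c_0\e$. Moreover, for $q=2$ and $q=\infty$,
\begin{align}
\|M^{-1}(F-M_{\delta U})\|_{q,2}&\le c_\gamma\,\gamma\e^{4/3},\qquad c_\gamma=c\,\big(1+(\gamma C)^{-2}\big),\label{estU}\\
\|M^{-1}(F-M_{\delta V})\|_{q,2}&\le c\,\gamma\e^{4/3}.\label{estV}
\end{align}
The positive constants $c_0$ and $c$ depend only on $U_\pm$.
\end{theorem}

\begin{remark}
This is Theorem 1.1 of \cite{AEMN}, with \eqref{estV} added and three points made explicit.
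\begin{itemize}
\item[(a)] The parameter $\gamma$ is fixed before $\e$, so that $\kappa$ is small. The same is needed in \cite{AEMN}, where terms with the factor $\delta/\gamma^3=C^2\kappa$ are absorbed.
\item[(b)] The dependence of the constant in \eqref{estU} on $\gamma$ is not specified in \cite{AEMN}. Remark \ref{sharp} shows that the growth $\gamma^{-2}$ cannot be avoided when $U_+\ne U_-$. A constant independent of $\gamma$ is obtained by using $V$, as in \eqref{estV}.
\item[(c)] Local uniqueness is obtained in \cite{AEMN} in a ball of radius $o(\e)$ for a weighted $\|\cdot\|_{\infty,2}$ norm. The neighbourhood above is larger.
\end{itemize}
\end{remark}

\section{Expansions}

Until the proof of Theorem \ref{main}, $\e,\delta,\kappa\in(0,1]$ are independent parameters. The letter $c$ denotes positive constants depending at most on $U_\pm$. Note that $0<k\le\kappa$, $w'=kw$ and $1\le w\le e^{2\pi}$.

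\subsection{The linearized operator}

We write $F=M+\sM f$ and define
\[
\Gamma^\pm(\phi,\psi)=M^{-1/2}Q^\pm(\sM\phi,\sM\psi),\qquad \Gamma=\Gamma^+-\Gamma^-,\qquad L\phi=-2\Gamma(\sM,\phi).
\]
Let $(\cdot,\cdot)$ be the inner product of $L_2(\R^3,dv)$, and put
\[
J_\pm f=\sqrt{2\pi}\int_{\pm v_y>0}|v_y|\sM f(\pm\pi,v)\,dv,\qquad
\ell(f)=\frac{\int(\sM,f)\,w\,dy}{\int w\,dy},\qquad
e_\pm=\frac{M_{\delta U_\pm}-M}{\sM}.
\]
Thus $J_\pm\sM=\ell(\sM)=1$. Since $T$ annihilates functions of $|v|$, the problem \eqref{BE}--\eqref{mass} becomes
\begin{equation}\label{NL}
\begin{gathered}
\e Tf+Lf=\Gamma(f,f),\qquad \ell(f)=0,\\
f(\pm\pi,v)=(J_\pm f)\sM+(1+J_\pm f)e_\pm\quad\text{for }\pm v_y<0 .
\end{gathered}
\end{equation}

Let $\nu[G]=\iint bG_*\,dn\,dv_*$, $\nu=\nu[M]$ and $\br v=(1+|v|^2)^{1/2}$. For functions of $v$ we use the $L_2$ norm $|\cdot|_2$ and
\[
|\phi|_\nu=|\nu^{1/2}\phi|_2,\qquad |\phi|_*=|\nu^{-1/2}\phi|_2,\qquad |\phi|_\infty=\sup_v\br v^3|\phi(v)| .
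\]
For functions of $(y,v)$, $\|\cdot\|_\nu$ and $\|\cdot\|_*$ are the $L_2(dy)$ norms of $|\cdot|_\nu$ and $|\cdot|_*$, and $\|f\|_\infty=\sup_y|f(y)|_\infty$. The following facts are classical, see \cite[Chapters 3 and 7]{CIP} and \cite[Chapter 3]{Gl}.
\begin{itemize}
\item[L1)] $L$ is self-adjoint, and $\Null L$ is spanned by $\sM$, $v\sM$ and $|v|^2\sM$. If $P$ is the orthogonal projection on $\Null L$ and $\phi^\perp=\phi-P\phi$, then $|\phi^\perp|_\nu^2\le c\,(L\phi,\phi)$.
\item[L2)] $L=\nu-K$, where $\nu$ is radial and comparable to $\br v$. Both $K$ and $K^+=2\Gamma^+(\sM,\cdot)$ have integral kernels which are continuous for $v\ne\xi$ and bounded in modulus by $c|v-\xi|^{-1}e^{-|v-\xi|^2/10}$.
\item[L3)] $P\Gamma=0$, $Q(\mu,\mu)=0$ for every Maxwellian $\mu$, and $\Gamma$ and $L$ commute with orthogonal transformations of $v$.
\end{itemize}
By L2), $K$ and $K^+$ are bounded on $L_2$, from $L_2$ to $L_\infty$, and for each norm $\sup\br v^j|\cdot|$. Also $|\phi|_\nu\le c|\phi|_\infty$ and $|\phi|_*\le c|\phi/\nu|_\infty$.

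We shall use the usual bilinear bounds
\begin{equation}\label{bil}
|\nu^{-1}\Gamma^\pm(\phi,\psi)|_\infty\le c|\phi|_\infty|\psi|_\infty,\qquad
|\Gamma^\pm(\phi,\psi)|_*\le c\big(|\phi|_2|\psi|_\nu+|\phi|_\nu|\psi|_2\big).
\end{equation}
The first follows from $\br v\le\br{v'}\br{v'_*}$ and $\nu[\sM]\le c\nu$. For the second, the Schwarz inequality gives $(\iint b\sqrt{M_*}\,\phi'\psi'_*)^2\le\nu\iint b\,(\phi'\psi'_*)^2$. We divide by $\nu$, integrate in $v$, exchange primed and unprimed variables, and use $b\le c(\nu+\nu_*)$. The loss term needs no change of variables.

Finally, let $\phi_{\rm e}$ and $\phi_{\rm o}$ be the even and odd parts of $\phi$ with respect to $v_y$. By L3),
\begin{equation}\label{parity}
\Gamma(\phi,\psi)_{\rm o}=\Gamma(\phi_{\rm e},\psi_{\rm o})+\Gamma(\phi_{\rm o},\psi_{\rm e}).
\end{equation}

\subsection{The approximate solution}

Let $\chi_1=v_x$, $\chi_2=v_z$ and $\chi_3=|v|^2-5$. The functions $A_i=v_y\chi_i\sM$ are orthogonal to $\Null L$. By L1) there are unique $B_i\perp\Null L$ with
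\[
LB_i=A_i,\qquad i=1,2,3 .
\]
By L3), each $B_i$ is odd in $v_y$, and $B_1$ is also odd in $v_x$.

Both $B_i$ and $NB_i$ decay faster than any power of $|v|$. For $B_i$ this follows by iterating $B_i=\nu^{-1}(KB_i+A_i)$. The same argument applies with $A_i$ replaced by any polynomial multiple of $\sM$ orthogonal to $\Null L$. Now $N=v_x\partial_\theta$, where $\theta$ is the polar angle in the $(v_x,v_y)$ plane. The rotations of $A_i$ span a finite-dimensional space of such multiples, and $L$ commutes with rotations. Hence $B_i$ is smooth in $\theta$ and $NB_i=v_xL^{-1}\partial_\theta A_i$, which proves the claim.

The cylindrical Couette profile is
\begin{equation}\label{V}
V(y)=w(y)\Big(U_-+s_0\int_{-\pi}^yw^{-3}\Big),
\end{equation}
where the constant $s_0$ is chosen so that $V(\pi)=U_+$. Its shear rate $s=V'-kV=s_0w^{-2}$ satisfies $s'=-2ks$. The functions $V$, $V'$ and $s$ are bounded uniformly in $\kappa$, and $V''=(k'+2k^2)V-kV'$. Since $k=\kappa+O(\kappa^2)$ and $k'=O(\kappa^2)$, we get first $V'=U'+O(\kappa)$ and then
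\begin{equation}\label{VU}
V-U=\tfrac12\kappa U'(\pi^2-y^2)+O(\kappa^2).
\end{equation}
The density balances the centrifugal force. It is defined by $\rho'=k\delta^2V^2\rho$ and $\int\rho w\,dy=\int w\,dy$, so that $\rho=1+O(\delta^2)$. We set
\[
\mu=\rho M_{\delta V},\qquad f_0=\frac{\mu-M}{\sM},\qquad f_1=-\e\delta sB_1,\qquad f_a=f_0+f_1 .
\]
Then $f_0$ is even in $v_y$, and
\begin{equation}\label{sizes}
\|f_0\|_\infty+|e_\pm|_\infty\le c\delta,\qquad \|f_1\|_\infty\le c\e\delta .
\end{equation}

A source $g(y,v)$ and incoming data $h=(h_+,h_-)$ will be called \emph{admissible} if $\|g\|_*$ and $|h|_\infty=\max_\pm|h_\pm|_\infty$ are finite and
\[
Pg=0,\qquad \int_{\pm v_y<0}v_y\sM\,h_\pm\,dv=0 .
\]
The last condition holds for $h_\pm=e_\pm$.

\begin{lemma}\label{approx}
The function $f_a$ satisfies \eqref{NL} with a term $g_a$ added to the right side of the equation and a term $h_a$ added to the right side of the boundary condition. The pair $(g_a,h_a)$ is admissible, and
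\[
\|g_a/\nu\|_\infty\le c\e(\delta^2+\e\delta),\qquad |h_a|_\infty\le c\e\delta .
\]
\end{lemma}

\begin{proof}
The Maxwellian $\mu$ satisfies \eqref{BC} and \eqref{mass}, and $f_1$ is odd in $v_x$. Therefore $\ell(f_a)=0$ and $J_\pm f_1=0$, and $h_a$ is the incoming trace of $f_1$, which has the stated properties.

Since $Nv_x=-v_xv_y$,
\[
T\log\mu=\frac{\rho'}{\rho}v_y+\delta s\,v_y(v_x-\delta V)-k\delta^2V^2v_y=\delta s\,v_y(v_x-\delta V).
\]
Moreover $Lf_0=\Gamma(f_0,f_0)$, because $Q(\mu,\mu)=0$. It follows that
\[
g_a=\e\delta s\Big[v_y(v_x-\delta V)\frac{\mu}{\sM}-A_1\Big]-\e^2\delta ks\,(NB_1-2v_yB_1)-\Gamma(2f_0+f_1,f_1).
\]
The square bracket is $O(\delta)$ in $\|\cdot\|_\infty$, so the bound follows from \eqref{bil} and \eqref{sizes}.

Both terms in the bracket, and the $\Gamma$ term, are orthogonal to $\Null L$. The function $NB_1-2v_yB_1$ is odd in $v_x$, so we only have to test it against $v_x\sM$. Integration by parts in $\theta$ gives
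\[
(NB_1,v_x\sM)=-(B_1,\sM\,\partial_\theta v_x^2)=(2v_yB_1,v_x\sM).
\]
Hence $Pg_a=0$.
\end{proof}

\section{Linear problem}

In this section we study, for admissible data,
\begin{equation}\label{LP}
\e Tf+Lf=g,\qquad f(\pm\pi,v)=(J_\pm f)\sM+h_\pm\quad\text{for }\pm v_y<0 .
\end{equation}
We use two norms for the solution and one for the source:
\begin{gather*}
X(f)=\|f\|_\infty+\e^{-1/2}\|f_{\rm o}\|_\nu,\qquad
Y(f)=\|f\|_\nu+\e^{-1/2}\|f_{\rm o}\|_\nu+|J_+f|+|J_-f|,\\
Z(g)=\e^{-1/2}\|g\|_*+\e^{-1}\int_{-\pi}^\pi|g_{\rm o}|_*\,dy .
\end{gather*}
Note that $Y(f)\le cX(f)$ and $Z(g)\le c\e^{-1}\|g\|_*$.

\subsection{Characteristics}

The characteristics of $T$ solve $\dot y=v_y$, $\dot v=k(y)(-v_xv_y,v_x^2,0)$. They conserve $|v|$, $v_z$ and $w(y)v_x$. We discard those with $v_x=0$ and those which meet a wall with $v_y=0$. For each $y$ this removes a null set of velocities, on which $v_x=0$ or $v_x^2+v_y^2=(w(y)v_x/w(\pm\pi))^2$. Velocity integrals are therefore unaffected. From now on, functions are defined and suprema are taken on the remaining set $\Omega\subset[-\pi,\pi]\times\R^3$.

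On each characteristic in $\Omega$, $\ddot y$ has a positive lower bound. Thus the characteristic enters through a wall, say at time $0$, and leaves after a finite time. Since $\nu$ is constant along it, the solution of $(\e T+\nu)u=G$ with incoming value $u_{\rm in}$ is
\[
u(t)=e^{-\nu t/\e}u_{\rm in}+\e^{-1}\int_0^te^{-\nu(t-\tau)/\e}G(\tau)\,d\tau .
\]
As $\br v$ is constant too,
\begin{equation}\label{max}
\|u\|_\infty\le|u_{\rm in}|_\infty+\|G/\nu\|_\infty .
\end{equation}

The vector field $wT$ is divergence free in $(y,v)$. Hence the flow preserves $w\,dy\,dv$, which equals $w|v_y|\,dv\,dt$ in terms of the entry point and the time. Integration along the characteristics gives Green's formula
\begin{equation}\label{green}
\Big[w\int v_yu\,dv\Big]_{y_1}^{y_2}=\int_{y_1}^{y_2}\!\!\int w\,Tu\,dv\,dy,\qquad -\pi\le y_1<y_2\le\pi .
\end{equation}
It holds whenever $u$ is absolutely continuous along almost every characteristic, $Tu$ is integrable, and $v_yu_{\rm in}$ is integrable. For $u=\phi(v)f$, with $\phi$ and $N\phi$ rapidly decreasing, it reads
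\begin{equation}\label{mom}
\big(w\,(v_y\phi,f)\big)'=w\,(\phi,Tf)+wk\,(N\phi,f).
\end{equation}
Solutions of \eqref{LP} are understood along almost every characteristic, with $\|f\|_\nu<\infty$ and with absolutely convergent integrals $J_\pm f$. Then $\|Tf\|_*$ and $|f_{\rm in}|_\infty$ are finite. So \eqref{mom} applies, and so does \eqref{green} with $u=f^2$.

\subsection{Estimates in $L_2$}

\begin{lemma}\label{L2}
There is an absolute constant $\kappa_0>0$ with the following property. Let $\kappa\le\kappa_0$, let $f$ solve \eqref{LP} with admissible data, and put $D=Z(g)+|h|_\infty+|\ell(f)|$. Then
\[
Y(f)+\e^{-1/2}\|f^\perp\|_\nu\le cD,\qquad |f(y)|_2\le c\big(D+|f^\perp(y)|_2\big)\quad\text{for a.e. }y .
\]
\end{lemma}

\begin{proof}
It suffices to treat the case $J_-f=0$, with $D_0=Z(g)+|h|_\infty$ in place of $D$. Indeed, that case applies to $\bar f=f-(J_-f)\sM$, which has the same data, and then $|J_-f|=|\ell(f)-\ell(\bar f)|\le cD$.

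\medskip\noindent\textbf{Step 1: the non-hydrodynamic part.}
Put $j_i=(A_i,f)$, and take $\phi=\sM$ and $\phi=\chi_i\sM$ in \eqref{mom}. For these functions $(\phi,Tf)=0$. Also $N\phi=0$, except that $N(v_x\sM)=-A_1$. Therefore
\begin{equation}\label{flux}
w\,(v_y\sM,f),\quad w^2j_1,\quad wj_2,\quad wj_3\qquad\text{are independent of }y .
\end{equation}
The first quantity vanishes at the walls by the boundary condition, hence everywhere. So $Pf$ is even in $v_y$, and $\|f_{\rm o}\|_\nu\le\|f^\perp\|_\nu$.

Let $r_\pm=f(\pm\pi)-(J_\pm f)\sM$. Since the mass flux is zero, at $y=\pm\pi$ we have
\[
\pm(v_yf,f)=\pm(v_yr_\pm,r_\pm)=\int|v_y|r_\pm^2\,dv-2\int_{\pm v_y<0}|v_y|h_\pm^2\,dv .
\]
Formula \eqref{green} with $u=f^2$ gives
\[
\e\big[w\,(v_yf,f)\big]_{-\pi}^\pi+2\int w\,(Lf,f)\,dy=2\int w\,(g,f^\perp)\,dy\le c\|g\|_*\|f^\perp\|_\nu .
\]
By L1) we conclude that
\begin{equation}\label{energy}
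\sum_\pm\int|v_y|r_\pm^2\,dv+\e^{-1}\|f^\perp\|_\nu^2\le cD_0^2 .
\end{equation}

\medskip\noindent\textbf{Step 2: the hydrodynamic part.}
Put $B_0=v_y\sM$, $m_i=(v_yB_i,f)$ for $i=0,\dots,3$, and $E=D_0+\kappa\|f\|_\nu$. We claim that
\begin{equation}\label{mi}
\sup_y|m_i(y)|\le cE .
\end{equation}
Let first $i\ge1$. As $B_i$ is odd in $v_y$, \eqref{mom} gives
\begin{equation}\label{ode}
(wm_i)'=-\e^{-1}wj_i+w\big[\e^{-1}(B_i,g_{\rm o})+k\,(NB_i,f)\big].
\end{equation}
The last term is bounded by $cE$ in $L_1(dy)$. Since $(v_yB_i,\sM)=0$, the boundary values are $m_i(\pm\pi)=(v_yB_i,r_\pm)$, and these are bounded by $cD_0$ because of \eqref{energy}. Integrating \eqref{ode} over $[-\pi,\pi]$, we obtain $\e^{-1}|\int wj_i\,dy|\le cE$. But $j_i$ does not change sign, by \eqref{flux}. Hence the whole right side of \eqref{ode} is bounded by $cE$ in $L_1(dy)$, and \eqref{mi} follows.

For $i=0$ we have $(wm_0)'=wk\,(NB_0,f)$, because $B_0\in\Null L$, and
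\[
m_0(\pm\pi)=J_\pm f+(v_yB_0,r_\pm).
\]
Since $J_-f=0$, this proves \eqref{mi} for $i=0$, and also $|J_+f|\le cE$.

Being even in $v_y$, $Pf$ has the form $(a_0+\sum_{l=1}^3a_l\chi_l)\sM$. We have
\[
(v_yB_0,Pf)=a_0,\qquad (v_yB_i,Pf)=\sum_{l=1}^3(B_i,LB_l)\,a_l\quad(i=1,2,3),
\]
and the matrix $(B_i,LB_l)$ is positive definite by L1). Thus \eqref{mi} implies
\[
|Pf(y)|_\nu\le c\big(E+|f^\perp(y)|_2\big).
\]
With \eqref{energy} this gives $\|f\|_\nu\le cD_0+c\kappa\|f\|_\nu$. For small $\kappa$ we get $\|f\|_\nu+E\le cD_0$, and all the assertions follow.
\end{proof}

\subsection{Existence and estimates in $L_\infty$}

By \eqref{mom}, the equation controls the derivative of any moment of the form $(v_y\phi,f)$. The next lemma reduces $K$ to finitely many such moments. It yields both the uniform bound and the existence of solutions.

\begin{lemma}\label{rank}
For every $\eta>0$ there are finitely many $\phi_j\in C_c^\infty(\R^3)$ such that, whenever $|\psi|_\infty<\infty$,
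\[
|\nu^{-1}K\psi|_\infty\le\eta|\psi|_\infty+\max_j|(v_y\phi_j,\psi)| .
\]
\end{lemma}

\begin{proof}
Write $\br v^3\nu(v)^{-1}K\psi(v)=\int H_v(\xi)\br\xi^3\psi(\xi)\,d\xi$. By L2), $H_v(\xi)$ is continuous for $v\neq\xi$, and
\[
|H_v(\xi)|\le c\br v^{-1}|v-\xi|^{-1}e^{-|v-\xi|^2/12}.
\]
So $v\mapsto H_v$ is continuous with values in $L_1(\R^3)$ and tends to zero at infinity. Its range is therefore totally bounded. The functions $\br\xi^{-3}\xi_y\phi(\xi)$ with $\phi\in C_c^\infty$ are dense in $L_1$. Choose finitely many of them so that every $H_v$ is within $\eta$ of one.
\end{proof}

Let $\mathcal B$ be the Banach space of Borel functions on $\Omega$ with $\|f\|_\infty<\infty$. For fixed $\e$, $X$ is an equivalent norm on $\mathcal B$.

\begin{theorem}\label{lin}
Let $\kappa\le\kappa_0$, and let $(g,h)$ be admissible with $g/\nu\in\mathcal B$. Then there is a unique $f=S(g,h)\in\mathcal B$ which solves \eqref{LP} along every characteristic in $\Omega$ and has $\ell(f)=0$. It satisfies
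\begin{equation}\label{linest}
X(f)\le c\big(Z(g)+\|g/\nu\|_\infty+|h|_\infty\big).
\end{equation}
\end{theorem}

\begin{proof}
We first prove \eqref{linest}, which implies uniqueness. Let $D$ be as in Lemma \ref{L2}. Take $\eta=\frac12$ in Lemma \ref{rank}, and let $m=(v_y\phi_j,f)$ be one of the resulting moments. From \eqref{mom} and $(\phi_j,Lf)=(L\phi_j,f)$ we get
\[
|m|+\e|m'|\le c\,(|f|_2+|g|_*).
\]
Any $y$ lies in an interval $I\subset[-\pi,\pi]$ of length $\e$. By Lemma \ref{L2} and the Schwarz inequality,
\[
|m(y)|\le\frac1\e\int_I\big(|m|+\e|m'|\big)\le c\big(D+\e^{-1/2}\|f^\perp\|_\nu+\e^{-1/2}\|g\|_*\big)\le cD .
\]
Lemma \ref{L2} also gives $|f_{\rm in}|_\infty\le cD$. Hence \eqref{max}, with $G=Kf+g$, yields
\[
\|f\|_\infty\le\tfrac12\|f\|_\infty+cD+\|g/\nu\|_\infty .
\]
Together with the bound on $f_{\rm o}$ in Lemma \ref{L2}, this is \eqref{linest}.

For existence we fix $\e$ and define a bounded operator $\mathcal A$ on $\mathcal B$ by letting $u=\mathcal Af$ solve
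\[
(\e T+\nu)u=Kf,\qquad u(\pm\pi,v)=\big(J_\pm f-\ell(f)\big)\sM\quad\text{for }\pm v_y<0 .
\]
Let $\bar u$ solve $(\e T+\nu)\bar u=g$ with incoming value $h$, and suppose that $f=\mathcal Af+\bar u$. Then $\e Tf+Lf=g$, so $w\,(v_y\sM,f)$ is constant. Its values at $y=\pm\pi$ are $\pm w(\pm\pi)\ell(f)/\sqrt{2\pi}$. This forces $\ell(f)=0$, and so $f$ is the required solution. In particular $1-\mathcal A$ is injective, by \eqref{linest}. The Fredholm alternative holds for operators with a compact power, so it remains to show that $\mathcal A^2$ is compact.

Let $(f^n)$ be bounded in $\mathcal B$ and put $u^n=\mathcal Af^n$. For each $\phi\in C_c^\infty$, the moments $(v_y\phi,u^n)$ are bounded and Lipschitz in $y$, uniformly in $n$, by \eqref{mom}. By Ascoli's theorem and a diagonal argument, there is a subsequence along which they converge uniformly for all the $\phi_j$ given by Lemma \ref{rank} with $\eta=1,\frac12,\frac13,\dots$. We may assume that $J_\pm u^n$ and $\ell(u^n)$ converge as well. Then \eqref{max} and Lemma \ref{rank} give
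\[
\limsup_{n,n'\to\infty}\|\mathcal Au^n-\mathcal Au^{n'}\|_\infty\le2\eta\sup_n\|u^n\|_\infty
\]
for each such $\eta$. Thus $\mathcal A^2f^n$ converges along the subsequence.
\end{proof}

\section{The remainder}

In this section we assume that
\begin{equation}\label{range}
0<\e\le1,\qquad 0<\kappa\le c_0,\qquad 0<\delta\le c_0\e^{1/2},
\end{equation}
where $c_0\le\kappa_0$ is a sufficiently small constant depending only on $U_\pm$.

\subsection{Construction of the remainder}

By \eqref{bil} and \eqref{parity},
\[
\|\Gamma(f,d)\|_*\le c\|f\|_\infty\|d\|_\nu,\qquad
\int|\Gamma(f,d)_{\rm o}|_*\,dy\le c\big(\|f\|_\nu\|d_{\rm o}\|_\nu+\|f_{\rm o}\|_\nu\|d\|_\nu\big).
\]
This gives the estimate for which the norms were chosen:
\begin{equation}\label{key}
Z(\Gamma(f,d))\le c\,\e^{-1/2}X(f)\,Y(d).
\end{equation}

\begin{theorem}\label{exist}
Under \eqref{range}, the problem \eqref{NL} has a solution $f=f_a+R$ with $X(R)\le c(\delta^2+\e\delta)$. In particular $X(f)\le c\delta$, and $F=M+\sM f$ satisfies
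\begin{equation}\label{point}
|F-M_{\delta V}|\le c\,(\delta^2+\e\delta)\br v^{-3}\sM .
\end{equation}
\end{theorem}

\begin{proof}
We look for a fixed point in $\mathcal B$ of
\[
\Phi(f)=S\big(\Gamma(f,f),\,(1+J_\pm f)e_\pm\big).
\]
Since $\Gamma(f,f)-\Gamma(\tilde f,\tilde f)=\Gamma(f+\tilde f,f-\tilde f)$, the bounds \eqref{linest}, \eqref{key}, \eqref{bil} and \eqref{sizes} give
\begin{equation}\label{lip}
X\big(\Phi(f)-\Phi(\tilde f)\big)\le c\big(\e^{-1/2}X(f+\tilde f)+\delta\big)X(f-\tilde f).
\end{equation}
By Lemma \ref{approx} and uniqueness in Theorem \ref{lin}, $f_a-\Phi(f_a)=S(g_a,h_a)$. Therefore
\[
X\big(\Phi(f_a)-f_a\big)\le c\big(\e^{-1}\|g_a/\nu\|_\infty+|h_a|_\infty\big)\le c_1(\delta^2+\e\delta),
\]
with $c_1$ depending only on $U_\pm$.

Consider the closed ball $X(f-f_a)\le2c_1(\delta^2+\e\delta)$. The odd part of $f_a$ is $f_1$, so \eqref{sizes} shows that $X(f)\le c\delta$ on this ball. The Lipschitz constant in \eqref{lip} is then at most $c\e^{-1/2}\delta\le cc_0\le\frac12$. Thus $\Phi$ is a contraction of the ball into itself and has a fixed point. Finally, \eqref{point} follows from the bounds on $R$ and $f_1$ and from $\rho=1+O(\delta^2)$.
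\end{proof}

\subsection{Positivity and isolation}

\begin{lemma}\label{pos}
The solution $F$ of Theorem \ref{exist} is non-negative.
\end{lemma}

\begin{proof}
Let $F^\pm=\max(\pm F,0)$ and $p=F^-/\sM$. Then $0\le p\le|f|$, so $p\in\mathcal B$. Where $p>0$ we have $\sM<|f|\le c\delta$. Hence $p$ is supported in a region $|v|\ge\Lambda$, where $\Lambda\to\infty$ as $\delta\to0$.

For $c_0$ small, the incoming values $(1+J_\pm f)M_{\delta U_\pm}$ of $F$ are positive, and $\nu[F]\ge\nu/2$. Moreover
\[
Q^+(F,F)\ge-2Q^+(F^+,F^-),\qquad F^+\le M+\sM|f| .
\]
So $u=-F/\sM$ has negative incoming values and satisfies
\[
\e Tu+\nu[F]u\le G:=K^+p+2\Gamma^+(|f|,p).
\]
By L2) and \eqref{bil}, for $|v|\ge\Lambda$,
\[
0\le\br v^3G/\nu\le c\,(\Lambda^{-1}+\delta)\|p\|_\infty .
\]
Along any characteristic, the differential inequality gives $u\le2\sup G/\nu$, the supremum being taken on that characteristic. Since $|v|$ is conserved and $p=\max(u,0)$, we obtain $\|p\|_\infty\le c(\Lambda^{-1}+\delta)\|p\|_\infty$. For $c_0$ small this implies $p=0$.
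\end{proof}

\begin{lemma}\label{iso}
Let $\tilde F=F+\sM d$ be an $L_2$-solution of \eqref{BE}, \eqref{BC}, of any sign and any mass. If $\|M^{-1}(\tilde F-F)\|_{\infty,2}\le c_0\e$, then $\|d\|_\nu\le c|\ell(d)|$.
\end{lemma}

\begin{proof}
The hypotheses give $Y(d)<\infty$ and $|d(y)|_2\le c_0\e$ for almost every $y$. By \eqref{bil},
\[
Z(\Gamma(d,d))\le c\e^{-1}\|\Gamma(d,d)\|_*\le cc_0\|d\|_\nu .
\]
The function $d$ solves \eqref{LP} with the admissible data $g=2\Gamma(f,d)+\Gamma(d,d)$ and $h_\pm=(J_\pm d)e_\pm$. Lemma \ref{L2} and \eqref{key} give
\[
Y(d)\le c\big(\e^{-1/2}\delta+c_0+\delta\big)Y(d)+c|\ell(d)| .
\]
For $c_0$ small the first term on the right is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We now have $\kappa=\e^{2/3}(\gamma C)^{-2}$ and $\delta\e^{-1/2}=\gamma\e^{1/6}$, so \eqref{range} holds for small $\e$. Theorem \ref{exist} provides an $L_2$-solution $F$, which is non-negative by Lemma \ref{pos}. It is isolated by Lemma \ref{iso}, since $\ell(d)=0$ when $\tilde F$ also satisfies \eqref{mass}.

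For $q=2$ and $q=\infty$ we have $\|M^{-1/2}u\|_{q,2}\le c\|u\|_\infty$, because $\br v^{-6}$ is integrable. As $\delta^2+\e\delta\le2\gamma\e^{4/3}$, the bound \eqref{point} implies \eqref{estV}. By \eqref{VU},
\[
\|M^{-1}(M_{\delta V}-M_{\delta U})\|_{q,2}\le c\kappa\delta=c\,(\gamma C)^{-2}\gamma\e^{4/3},
\]
and \eqref{estU} follows.
\end{proof}

\begin{remark}\label{sharp}
The dependence of $c_\gamma$ on $\gamma$ is sharp when $U_+\ne U_-$. Fix $\gamma$, and suppose that for all small $\e$ some $L_2$-solution $\tilde F=F+\sM d$ of \eqref{BE}, \eqref{BC}, of any mass, satisfies \eqref{estU} for $q=2,\infty$ with a constant $\tilde c$ in place of $c_\gamma$. Since $\e^{4/3}=o(\e)$, Lemma \ref{iso} applies. Both $F$ and $M_{\delta U}$ satisfy \eqref{mass}, so $\|d\|_\nu\le c|\ell(d)|\le c\tilde c\gamma\e^{4/3}$. Taking the $v_x$ moment and using \eqref{estV}, we find
\[
\delta\|V-U\|_{L_2}\le\|M^{-1}(M_{\delta V}-M_{\delta U})\|_{2,2}\le c\,(1+\tilde c)\gamma\e^{4/3}.
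\]
By \eqref{VU}, the left side is at least $|U'|\kappa\delta$ for small $\e$. Hence $c(1+\tilde c)\ge|U'|(\gamma C)^{-2}$.
\end{remark}

\end{document}
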